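\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\hau}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title{A short proof of the anisotropic Weyl law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Rosa and Halavati recently proved a Weyl law for the widths of an
anisotropic area functional on a compact Riemannian manifold. We give a
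shorter proof, in which sets are only restricted to fixed cubes and glued
along fixed interfaces. The sharp upper bound is obtained, through a cap
product, from the cocycles that prove the lower bound. The argument applies
to every positive continuous integrand, convex or not.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Almgren~\cite{Almgren}, the space of mod~$2$ boundaries in a
compact connected $d$-manifold has the cohomology of $\R P^\infty$. Min-max
for area over the class of degree $p$ defines the $p$-width.
Gromov~\cite{Gromov} and Guth~\cite{Guth} showed that it is comparable to
$p^{1/d}$, and Liokumovich-Marques-Neves~\cite{LMN} proved that it is
asymptotic to a dimensional constant times
$\operatorname{Vol}_g(M)^{(d-1)/d}p^{1/d}$. Their Weyl law led to the
generic density and equidistribution of minimal hypersurfaces, due to
Irie-Marques-Neves~\cite{IMN} and Marques-Neves-Song~\cite{MNS}. Its
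analogues on manifolds in higher codimension were obtained by
Guth-Liokumovich~\cite{GL}, Staffa~\cite{Staffa} and Wu~\cite{Wu}.

De Rosa-Halavati~\cite{DH} considered the widths $\omega_p(M,F)$ of the
anisotropic energy $\int_\Sigma F(x,T_x\Sigma)\,d\hau^{d-1}$ and determined
their asymptotics. The difficulty is the upper bound. For area, one places
small pieces of $M$ in a single Euclidean domain and restricts one good
sweepout of that domain to all of them. If $F$ depends on $x$, the pieces
carry different energies, and their unrelated sweepouts have to be combined
without loss. In \cite{DH} this is done with an iterated join and a
continuous family of dissections of a cube into slabs. The resulting family
is only flat-continuous, so an anisotropic version of the interpolation
theorems of \cite{LMN} is needed as well.

The purpose of this paper is to prove the anisotropic Weyl law,
\cite[Theorems~1.1 and~1.2]{DH}, without these constructions. The widths are
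those of \cite{DH}: they are defined by mass-continuous sweepouts of
relative mod~$2$ cycles, as recalled in Section~\ref{sec:widths}. We begin
with \emph{autonomous} integrands, that is, positive continuous functions of
a hyperplane in $\R^d$. Throughout, $d\geq2$ and $Q=(0,1)^d$.

\begin{thm}\label{thm:frozen}
For every autonomous integrand $H$,
\begin{equation}\label{eq:a}
 a(H):=\lim_{p\to\infty}p^{-1/d}\omega_p(Q,H)
 =\sup_{q\geq1}q^{-1/d}\omega_q(Q,H)\in(0,\infty).
\end{equation}
If $\Omega\subset\R^d$ is any bounded connected Lipschitz domain, then
\begin{equation}\label{eq:frozen}
 \lim_{p\to\infty}p^{-1/d}\omega_p(\Omega,H)=a(H)|\Omega|^{(d-1)/d}.
\end{equation}
\end{thm}

Applying \eqref{eq:frozen} to rotated cubes shows that $a$ is
$O(d)$-invariant. Hence $a(F(x,\cdot))$ has a meaning at each point of a
Riemannian manifold.

\begin{thm}\label{thm:weyl}
Let $(M^d,g)$ be a compact connected smooth Riemannian manifold, with or
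without boundary, and let $F$ be a positive continuous function on its
bundle of unoriented tangent hyperplanes. Then
\[
 \lim_{p\to\infty}p^{-1/d}\omega_p(M,F)
 =\left(\int_M a(F(x,\cdot))^{d/(d-1)}\,dV_g(x)\right)^{(d-1)/d}.
\]
\end{thm}

In \cite{DH} the integrands are also required to be convex. We never use
lower semicontinuity of the energy, and so we can drop this hypothesis. That
paper goes on to combine the Weyl law with a min-max regularity theory to
obtain Grassmannian equidistribution. We do not revisit that application or
the regularity theory.

\subsection{Organization and main ideas}

Section~\ref{sec:conventions} expresses the widths in terms of sets of
finite perimeter, on which complementation acts as a free involution $\tau$.
For sets, restriction and gluing are continuous in the mass topology, so we
never have to leave that topology.

\medskip\noindent\textbf{The cube and the lower bound.}
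Section~\ref{sec:cube} proves the Lusternik-Schnirelmann inequality and
\eqref{eq:a}, and Section~\ref{sec:lower} deduces the lower bound. These
arguments come from \cite{Gromov,Guth,LMN}. As in \cite{DH}, one cuts $M$
into small cubes with frozen integrands $H_i$ and gives the $i$-th cube a
share $\theta_i$ of the index, proportional to $a(H_i)^{d/(d-1)}$.

\medskip\noindent\textbf{The upper bound.}
We replace sweepouts by \emph{ladders}: sequences of singular chains with
$\partial c_k=(1+\tau)c_{k-1}$, modelled on the hemispheres of
$S^0\subset S^1\subset\cdots$. Ladders on the cubes multiply to a ladder on
$M$, whose $p$-th chain involves only degrees $k_i$ with $\sum_ik_i=p$. One
would like the $k$-th chain on the $i$-th cube to have energy close to
$a(H_i)k^{1/d}$ for all $k$ at once. Our first observation is that it is
enough to stay below the \emph{tangent line} to this function at
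$k=\theta_ip$. These lines all have the same slope, so their sum depends
only on $\sum_ik_i$.

Our second observation is that such a ladder comes from the proof of the
lower bound. View a cube as a small window in a much larger cube, and take
an almost optimal $r$-dimensional sweepout of the latter. Spend $r-k$ of its
parameters to force energy \emph{outside} the window. What remains is a
$k$-chain with little energy \emph{inside} the window
(Proposition~\ref{prop:window}). As the outer cube grows, the resulting
bound converges to the tangent line (Corollary~\ref{cor:tangent}).

\medskip
Ladders are classical. They underlie the index of Yang~\cite{Yang} and
appear in Walker's proof of the Borsuk-Ulam theorem~\cite{Walker}. Their
product is the usual diagonal approximation for the group $\Z_2$
\cite[Chapter~XII]{CE}. It takes the place of the index formulas for joins
and products \cite{DKV} used in \cite{DH}. Restricting a sweepout of an
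auxiliary Euclidean domain is an idea of \cite{LMN}, and our final gluing
follows \cite{LMN,DH}. The new ingredients are the two observations above.
Besides basic facts on cycle spaces, $BV$ functions and singular cohomology,
we quote only the Gromov-Guth bounds for the ordinary area on a cube.

\subsection{Notation}

Chains and cochains are singular, with coefficients in $\Z_2$. Cup products
are written by juxtaposition. The support $\spt c$ of a chain is the union
of the images of its simplices.

A \emph{$\Z_2$-space} is a metric space $Y$ with a free continuous
involution, always denoted by $\tau$. Products carry the diagonal
involution. We identify cochains on $Y/\tau$ with invariant cochains on $Y$.
The class of the double cover $Y\to Y/\tau$ is $\lambda\in H^1(Y/\tau)$; it
is natural under equivariant maps. The phrase ``$\lambda^p\neq0$ on $Y$''
refers to $H^p(Y/\tau)$.

\section{Conventions}\label{sec:conventions}

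\subsection{Integrands and perimeters}

A \emph{domain} is a connected, relatively compact open set $\Omega$, with
Lipschitz or empty boundary, in a smooth Riemannian $d$-manifold
$\widehat M$ without boundary. An \emph{integrand} is a positive continuous
function on the bundle of tangent hyperplanes of $\widehat M$. In
Theorem~\ref{thm:weyl} we take $\Omega$ to be the interior of $M$. If
$\partial M\ne\emptyset$, we obtain $\widehat M$ by attaching an open
collar, to which we extend $g$ smoothly and $\log F$ continuously.

Let $\C(\Omega)$ consist of the sets of finite perimeter in $\Omega$, modulo
null sets. For $U\subset\Omega$ open, put
\[
 P_F(E;U)=\int_{U\cap\partial^*E}F(x,T_x\partial^*E)\,d\hau^{d-1},
 \qquad P=P_1.
\]
We always equip $\C(\Omega)$ with the \emph{strong} distance
\begin{equation}\label{eq:distance}
 \|\mathbf 1_{E\triangle E'}\|_{BV(\Omega)}
 =|E\triangle E'|+P(E\triangle E';\Omega).
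\end{equation}
It is a $\Z_2$-space with $\tau E=\Omega\setminus E$. Each function
$P_F(\cdot\,;U)$ is invariant. It is also Lipschitz, because $\partial^*E$
and $\partial^*E'$ agree $\hau^{d-1}$-almost everywhere outside
$\partial^*(E\triangle E')$. If $U\subset\Omega$ is a domain, the
restriction $E\mapsto E\cap U$ is an equivariant $1$-Lipschitz map
$\C(\Omega)\to\C(U)$.

For a Euclidean domain $U$ and a smooth embedding
$\varphi:\overline U\to\widehat M$, define
\[
 \varphi^*F(y,T)=J_{d-1}\varphi(y,T)\,F(\varphi(y),D\varphi(y)T),
\]
where $J_{d-1}\varphi(y,T)$ is the Jacobian of $D\varphi(y)|_T$. Then
$E\mapsto\varphi(E)$ is an equivariant homeomorphism
$\C(U)\to\C(\varphi(U))$, and the area formula gives
$P_F(\varphi(E);\varphi(U))=P_{\varphi^*F}(E;U)$.

\subsection{Widths and sublevel sets}\label{sec:widths}

Let $\mathcal Z(\Omega)$ be the flat path component of zero in the space of
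mod~$2$ cycles of dimension $d-1$ in $\overline\Omega$, relative to
$\partial\Omega$. Let $\bar\lambda$ be the nonzero element of its first
cohomology. Mass and $F$-energy of a relative cycle are computed in
$\Omega$, ignoring $\partial\Omega$; see \cite[Proposition~2.4]{LMN}. A
\emph{$p$-sweepout} is a map $\Phi:X\to\mathcal Z(\Omega)$, defined on a
finite cubical subcomplex of a subdivided cube, which is continuous for the
mass distance and satisfies $\Phi^*\bar\lambda^p\ne0$. The width
$\omega_p(\Omega,F)$ is the infimum, over all $p$-sweepouts, of the maximal
$F$-energy. We put $\omega_0=0$.

We use the standard description of this space by fillings; see
\cite{Almgren}, \cite[Section~2.5]{LMN} and \cite[Section~5]{MN}. The
relative boundary map induces a bijection
$\C(\Omega)/\tau\to\mathcal Z(\Omega)$. For the $L^1$ topology on sets and
the flat topology on cycles, the boundary map is a double cover whose class
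is $\bar\lambda$.

\begin{lemma}\label{lem:sublevel}
Let $p\geq0$ and $t\in\R$. Then $\lambda^p\neq0$ on
$A_t=\{E\in\C(\Omega):P_F(E;\Omega)<t\}$ if and only if
$t>\omega_p(\Omega,F)$.
\end{lemma}

\begin{proof}
The case $p=0$ is trivial, so let $p\ge1$. The energy of $\partial E$ is
$P_F(E;\Omega)$, and the mass of $\partial E-\partial E'$ is
$P(E\triangle E';\Omega)$. By the relative isoperimetric inequality
$\min\{|B|,|\Omega\setminus B|\}\leq C_\Omega P(B;\Omega)$, this mass
distance is equivalent to the quotient of \eqref{eq:distance}. Thus a
$p$-sweepout is the same as a continuous map $\Phi:X\to\C(\Omega)/\tau$ with
$\Phi^*\lambda^p\ne0$. If $t>\omega_p(\Omega,F)$, some such map takes values
in $A_t/\tau$, so $\lambda^p\ne0$ on $A_t$.

Conversely, if $\lambda^p\ne0$ on $A_t$, then $\lambda^p$ is nonzero on some
singular cycle of $A_t/\tau$. It therefore has nonzero pullback under a map
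$K\to A_t/\tau$ from a finite simplicial complex. Embed $K$ piecewise
linearly in a cube. The union $X$ of the cells of a fine grid that meet $K$
retracts onto $K$. The composition $X\to K\to A_t/\tau$ is a $p$-sweepout of
maximal energy less than $t$.
\end{proof}

In particular, $\omega_p(\varphi(U),F)=\omega_p(U,\varphi^*F)$. The widths
are nondecreasing in $p$ and in $F$, and positively one-homogeneous in $F$.
For autonomous $H$ and $h>0$,
\begin{equation}\label{eq:scaling}
 \omega_p(y+hQ,H)=h^{d-1}\omega_p(Q,H).
\end{equation}

\section{The frozen Weyl law on a cube}\label{sec:cube}

\subsection{Preliminaries}

The two implications of Lemma~\ref{lem:sublevel} provide cocycles that force
energy into a subdomain, and cycles of almost minimal energy. Both bounds in
the Weyl law will come from pairing them.

\begin{lemma}\label{lem:data}
Let $U_1,\dots,U_n\subset\Omega$ be domains, let $r\geq0$ be an integer, and
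let $\eta>0$. On $\C(\Omega)$ there are invariant cocycles $v_{j,q}$
representing $\lambda^q$, for $1\le j\le n$ and $q\geq0$, and an $r$-chain
$c$, such that:
\begin{itemize}
\item[(i)] $(1+\tau)c$ is a cycle, and $v(c)=1$ for every invariant cocycle
$v$ representing $\lambda^r$;
\item[(ii)] $P_F(\cdot\,;\Omega)<\omega_r(\Omega,F)+\eta$ on
$\spt c\cup\spt\tau c$;
\item[(iii)] if $\Delta$ is a simplex of $c$ or of $\tau c$, and $v_{j,q}$
is nonzero on a $q$-face of $\Delta$, then
$P_F(\cdot\,;U_j)>\omega_q(U_j,F)-\eta$ on all of $\spt\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A=\{E\in\C(\Omega):P_F(E;U_j)<\omega_q(U_j,F)\}$. Restricting sets to
$U_j$ and applying Lemma~\ref{lem:sublevel} there shows that $\lambda^q=0$
on $A$. Hence $\lambda^q$ comes from $H^q(\C(\Omega)/\tau,A/\tau)$. In other
words, it has a representative $v_{j,q}$ which vanishes on every simplex
contained in $A$.

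By Lemma~\ref{lem:sublevel} again, there is an $r$-cycle in
$\{P_F(\cdot\,;\Omega)<\omega_r(\Omega,F)+\eta\}/\tau$ on which $\lambda^r$
takes the value $1$. Subdivide it barycentrically until each of the $n$
continuous functions $P_F(\cdot\,;U_j)$ oscillates by less than $\eta$ on
every simplex. Let $c$ consist of one lift of each simplex. Then $(1+\tau)c$
is the transfer of this cycle, and (i) and (ii) hold. In (iii), the face is
not contained in $A$, and the oscillation bound gives the claim.
\end{proof}

\subsection{The Lusternik-Schnirelmann inequality}

\begin{proposition}\label{prop:LS}
If $U_1,\dots,U_n\subset\Omega$ are disjoint domains and
$q_1+\dots+q_n\leq p$, then
\[
 \omega_p(\Omega,F)\geq\sum_{j=1}^n\omega_{q_j}(U_j,F).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:data} with $r=\sum_jq_j$. By (i), the product
$v_{1,q_1}\cdots v_{n,q_n}$ is nonzero on some simplex $\Delta$ of $c$, so
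each factor is nonzero on a face of $\Delta$. For $E\in\spt\Delta$,
properties (ii) and (iii) give
\[
 \omega_r(\Omega,F)+\eta>P_F(E;\Omega)\geq\sum_jP_F(E;U_j)
 >\sum_j\omega_{q_j}(U_j,F)-n\eta.
\]
Let $\eta\downarrow0$ and use $r\le p$.
\end{proof}

\subsection{The constant of the cube}

\begin{proof}[Proof of \eqref{eq:a}]
For $p\geq q\geq1$, divide $Q$ into $m^d$ equal cubes, where
$m=\lfloor(p/q)^{1/d}\rfloor$. Proposition~\ref{prop:LS} and
\eqref{eq:scaling} give $\omega_p(Q,H)\geq m\,\omega_q(Q,H)$. Therefore
\[
 \liminf_{p\to\infty}p^{-1/d}\omega_p(Q,H)\geq q^{-1/d}\omega_q(Q,H)
 \qquad\text{for every }q\ge1,
\]
so the limit exists and equals the supremum. The Gromov-Guth bounds state
that $C_d^{-1}\leq p^{-1/d}\omega_p(Q,1)\leq C_d$ for all $p\geq1$; see
\cite[Theorem~2.8 and Corollary~2.13]{LMN}. Since $H$ lies between two
positive constants, $0<a(H)<\infty$.
\end{proof}

The function $a$ inherits monotonicity and homogeneity from the widths. It
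is therefore continuous, in the following precise sense:
\begin{equation}\label{eq:continuity}
 |\log a(H)-\log a(H')|\leq\|\log H-\log H'\|_\infty.
\end{equation}

\section{The Weyl law for variable anisotropies}

Fix a domain $\Omega$ and an integrand $F$. We first prove the Weyl law in
coordinates, which will give \eqref{eq:frozen} and Theorem~\ref{thm:weyl}
together. Cover $\overline\Omega$ by finitely many coordinate balls
$B_\alpha$, each relatively compact in the image of a parametrization
$\varphi_\alpha$. The open sets
$O_\alpha=(\Omega\cap B_\alpha)\setminus\bigcup_{\beta<\alpha}\overline{B_\beta}$
are disjoint, have null boundaries, and fill $\Omega$ up to a null set. If
$\Omega\subset\R^d$, we may instead use the single set $O_1=\Omega$ with
$\varphi_1=\mathrm{id}$. Put
\begin{equation}\label{eq:I}
 I=\sum_\alpha\int_{\varphi_\alpha^{-1}(O_\alpha)}
 a\bigl(\varphi_\alpha^*F(y,\cdot)\bigr)^{d/(d-1)}\,dy.
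\end{equation}
The functions being integrated are continuous by \eqref{eq:continuity}. We
will show that $p^{-1/d}\omega_p(\Omega,F)\to I^{(d-1)/d}$.

\subsection{The lower bound}\label{sec:lower}

Consider smooth embeddings $\psi_i:\overline Q\to\widehat M$ and autonomous
integrands $H_i$, for $1\le i\le N$. We call this family a \emph{packing} if
the sets $\psi_i(Q)$ are disjoint subsets of $\Omega$ and
$\psi_i^*F\geq H_i$. We call it a \emph{covering} if the sets
$\psi_i(\overline Q)$ cover $\Omega$ and $\psi_i^*F\leq H_i$. In either case
set
\[
 S=\sum_{i=1}^Na(H_i)^{d/(d-1)},\qquad \theta_i=a(H_i)^{d/(d-1)}/S,
\]
so that
\begin{equation}\label{eq:weights}
 \sum_i\theta_i=1,\qquad a(H_i)\,\theta_i^{1/d}=\theta_i\,S^{(d-1)/d}.
\end{equation}

\begin{lemma}\label{lem:freezing}
There are packings, and also coverings, with $S$ arbitrarily close to $I$.
\end{lemma}

\begin{proof}
For each $\alpha$, take the closed cubes $y_i+h\overline Q$ of a grid of
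small mesh $h$ which are contained in $\varphi_\alpha^{-1}(O_\alpha)$. Put
$\psi_i(y)=\varphi_\alpha(y_i+hy)$ and
$H_i(T)=\min_{y\in\overline Q}\psi_i^*F(y,T)$. This is a packing. For a
covering, take all cubes which meet $\varphi_\alpha^{-1}(O_\alpha)$, and
replace the minimum by the maximum. In both cases uniform continuity gives
$H_i=(1+o(1))h^{d-1}\varphi_\alpha^*F(y_i,\cdot)$ as $h\downarrow0$,
uniformly in $i$ and $T$. By \eqref{eq:continuity},
\[
 a(H_i)^{d/(d-1)}
 =(1+o(1))\,h^d\,a\bigl(\varphi_\alpha^*F(y_i,\cdot)\bigr)^{d/(d-1)}.
\]
Thus $S$ is $1+o(1)$ times a Riemann sum for \eqref{eq:I}. These sums
converge to $I$ because the $O_\alpha$ have null boundaries.
\end{proof}

\begin{corollary}\label{cor:lower}
We have $\liminf_{p\to\infty}p^{-1/d}\omega_p(\Omega,F)\geq I^{(d-1)/d}$.
\end{corollary}

\begin{proof}
For any packing, Proposition~\ref{prop:LS} gives
$\omega_p(\Omega,F)\geq\sum_i\omega_{\lfloor\theta_ip\rfloor}(Q,H_i)$. By
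\eqref{eq:a} and \eqref{eq:weights}, the right side equals
$(S^{(d-1)/d}+o(1))p^{1/d}$. Now let $S\to I$.
\end{proof}

\subsection{Ladders and their products}

\begin{definition}
A \emph{$p$-ladder} in a $\Z_2$-space $Y$ is a sequence $c_0,\dots,c_p$,
where $c_k$ is a $k$-chain in $Y$, such that $c_0$ consists of an odd number
of points and
\[
 \partial c_k=(1+\tau)c_{k-1}\qquad\text{for }1\leq k\leq p.
\]
\end{definition}

Continuous equivariant maps send ladders to ladders. The next lemma contains
the remaining topology that we need.

\begin{lemma}\label{lem:ladders}
Let $Y$ and $Y'$ be $\Z_2$-spaces.
\begin{itemize}
\item[(i)] If $Y$ contains a $p$-ladder, then $\lambda^p\neq0$ on $Y$.
\item[(ii)] If invariant cocycles $v$ and $v'$ on $Y$ represent $\lambda^q$
and $\lambda^{q+1}$, there is a $q$-cochain $u$ with $(1+\tau)u=v$ and
$\delta u=v'$.
\item[(iii)] If $(c_k)$ and $(c'_k)$ are $p$-ladders in $Y$ and $Y'$, then
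$Y\times Y'$ contains a $p$-ladder $(e_k)$ with
$\spt e_k\subset\bigcup_{i+j=k}\spt c_i\times\tau^i(\spt c'_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose one point in each orbit of $Y$, and let $\chi$ be the indicator
function of the chosen set, regarded as a $0$-cochain. Then
$(1+\tau)\chi=1$, so $w=\delta\chi$ is an invariant cocycle. It equals $1$
on the lift of a loop exactly when that lift is not closed. Hence $w$
represents $\lambda$.

(i) For $1\le k\le p$ we have $w^k=\delta(\chi w^{k-1})$, and so
\[
 w^k(c_k)=(\chi w^{k-1})\bigl((1+\tau)c_{k-1}\bigr)=w^{k-1}(c_{k-1}).
\]
Thus $w^p(c_p)=w^0(c_0)=1$. Since $c_p$ projects to a cycle in $Y/\tau$, it
follows that $\lambda^p\ne0$.

(ii) Write $v'=wv+\delta b$ with $b$ invariant, and take $u=\chi v+b$.

(iii) Using the cross product of singular chains
\cite[Section~3.B]{Hatcher}, put $e_k=\sum_{i+j=k}c_i\times\tau^ic'_j$. Then
$e_0$ has an odd number of points, and
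\begin{align*}
 \partial e_k
 &=\sum_{i+j=k-1}\Bigl((c_i+\tau c_i)\times\tau^{i+1}c'_j
   +c_i\times(\tau^ic'_j+\tau^{i+1}c'_j)\Bigr)\\
 &=\sum_{i+j=k-1}\Bigl(\tau c_i\times\tau^{i+1}c'_j
   +c_i\times\tau^ic'_j\Bigr)=(1+\tau)e_{k-1}.\qedhere
\end{align*}
\end{proof}

\subsection{Competitor ladders in a window}

We come to the main step. We repeat the proof of Proposition~\ref{prop:LS}
with cochains of degree $r-k$ in place of a cocycle of degree $r$. To make
the resulting $k$-chains fit into a ladder, we give up control of one
subdomain at a time. This is why $n-1$ appears below instead of $n$.

\begin{proposition}\label{prop:window}
Let $R,U_1,\dots,U_n\subset\Omega$ be disjoint domains, and suppose that the
widths $\mu_q=\omega_q(U_j,F)$ do not depend on $j$. For every $r\geq0$
there is an $r$-ladder $(c_k)$ in $\C(R)$ such that, for $0\le k\le r$ and
$E\in\spt c_k$,
\begin{equation}\label{eq:window}
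 P_F(E;R)\leq\omega_r(\Omega,F)-(n-1)\,\mu_{\lfloor(r-k)/n\rfloor}+1.
\end{equation}
\end{proposition}

\begin{proof}
It is enough to find such a ladder in $\C(\Omega)$, since we can then
restrict all sets to $R$. Take $v_{j,q}$ and $c$ from Lemma~\ref{lem:data},
with $\eta=1/n$. By Lemma~\ref{lem:ladders}(ii), there are cochains
$u_{j,q}$ with
\[
 (1+\tau)u_{j,q}=v_{j,q},\qquad \delta u_{j,q}=v_{j,q+1}.
\]
Write each integer $\ell\geq0$ as $\ell=nq+i-1$ with $q\ge0$ and
$1\leq i\leq n$, and define the $\ell$-cochains
\begin{align*}
 \bv_\ell&=v_{1,q+1}\cdots v_{i-1,q+1}\;v_{i,q}\;v_{i+1,q}\cdots v_{n,q},\\
 \bu_\ell&=v_{1,q+1}\cdots v_{i-1,q+1}\;u_{i,q}\;v_{i+1,q}\cdots v_{n,q}.
\end{align*}
The cocycle $\bv_\ell$ represents $\lambda^\ell$. Replacing its $i$-th
factor by $v_{i,q+1}$ gives $\bv_{\ell+1}$, also when $i=n$. All factors of
$\bu_\ell$ except the $i$-th are invariant cocycles, so
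\begin{equation}\label{eq:coladder}
 (1+\tau)\bu_\ell=\bv_\ell,\qquad \delta\bu_\ell=\bv_{\ell+1}.
\end{equation}

Let $z=(1+\tau)c$, which is an invariant $r$-cycle, and set
\[
 c_k=z\frown\bu_{r-k},\qquad 0\le k\le r.
\]
Recall that, for an $r$-simplex $\Delta$ and an $(r-k)$-cochain $u$, the cap
product $\Delta\frown u$ is the back $k$-face of $\Delta$ multiplied by the
value of $u$ on the front $(r-k)$-face. Since $z$ is a cycle,
$\partial(z\frown u)=z\frown\delta u$ \cite[Section~3.3]{Hatcher}. Since $z$
is invariant, $\tau(z\frown u)=z\frown\tau u$. Hence \eqref{eq:coladder}
gives, for $k\ge1$,
\[
 \partial c_k=z\frown\bv_{r-k+1}=z\frown(1+\tau)\bu_{r-k+1}=(1+\tau)c_{k-1}.
\]
Modulo $2$, the number of points of $c_0$ is $\bu_r(z)=\bv_r(c)=1$. Thus
$(c_k)$ is an $r$-ladder.

Let $E\in\spt c_k$ and write $r-k=nq+i-1$ as above, so that
$q=\lfloor(r-k)/n\rfloor$. Then $E$ lies on a simplex $\Delta$ of $z$ on
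whose front face $\bu_{r-k}$ is nonzero. For each $j\neq i$, one of
$v_{j,q}$ and $v_{j,q+1}$ is a factor of $\bu_{r-k}$, and is therefore
nonzero on a face of $\Delta$. As $\mu_{q+1}\ge\mu_q$,
Lemma~\ref{lem:data}(iii) gives $P_F(E;U_j)>\mu_q-\eta$. Using
Lemma~\ref{lem:data}(ii), we conclude that
\[
 P_F(E;R)\leq P_F(E;\Omega)-\sum_{j\neq i}P_F(E;U_j)
 \leq\omega_r(\Omega,F)-(n-1)\mu_q+n\eta.\qedhere
\]
\end{proof}

When all the domains are cubes, the right side of \eqref{eq:window} can be
computed from \eqref{eq:a}.

\begin{corollary}\label{cor:tangent}
Let $H$ be autonomous, $0<\theta\leq1$ and $\eps>0$. For all sufficiently
large $p$ there is a $p$-ladder $(c_k)$ in $\C(Q)$ such that, for
$0\le k\le p$ and $E\in\spt c_k$,
\begin{equation}\label{eq:tangent}
 P_H(E;Q)\leq a(H)(\theta p)^{1/d}
 \left(1+\frac1d\Bigl(\frac{k}{\theta p}-1\Bigr)+\eps\right).
\end{equation}
\end{corollary}

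\begin{proof}
Put $t=\theta p$ and $s=k/t\in[0,1/\theta]$. Fix a positive integer $m$ with
$V:=m^d>1/\theta$. Up to a null set, $mQ\setminus Q$ is the disjoint union
of $n=V(V-1)$ open cubes $U_j$ of side $1/m$. Apply
Proposition~\ref{prop:window} in $mQ$ to these cubes, with integrand $H$,
window $R=Q$ and $r=\lceil Vt\rceil\geq p$. Keep the chains $c_0,\dots,c_p$.

Let $p\to\infty$ with $m$ fixed. The index
\[
 q=\Bigl\lfloor\frac{r-k}n\Bigr\rfloor=\frac tV\cdot\frac{V-s}{V-1}+O(1)
\]
tends to infinity uniformly in $0\le k\leq p$, because $s\le1/\theta<V$. By
\eqref{eq:scaling} and \eqref{eq:a}, uniformly in $k$,
\[
 \frac{\omega_r(mQ,H)}{a(H)t^{1/d}}=V+o(1),
 \qquad
 \frac{\mu_q}{a(H)t^{1/d}}=\frac1V\Bigl(\frac{V-s}{V-1}\Bigr)^{1/d}+o(1).
\]
So the right side of \eqref{eq:window} is $a(H)t^{1/d}(f_V(s)+o(1))$, where
\[
 f_V(s)=V-\Bigl(V-1-\frac1V\Bigr)\Bigl(1-\frac{s-1}{V-1}\Bigr)^{1/d}.
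\]
By Taylor's formula, $f_V(s)\to1+(s-1)/d$ as $V\to\infty$, uniformly on
$[0,1/\theta]$. Choose $m$ so that the error is below $\eps/2$, and then
take $p$ large.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
We have $\limsup_{p\to\infty}p^{-1/d}\omega_p(\Omega,F)\leq I^{(d-1)/d}$.
\end{proposition}

\begin{proof}
Fix a covering $(\psi_i,H_i)_{i=1}^N$ and put $W_i=\psi_i(Q)$. The sets
$D_i=(\Omega\cap W_i)\setminus\bigcup_{j<i}W_j$ partition $\Omega$ up to a
null set. Hence the gluing map
\[
 G:\C(Q)^N\longrightarrow\C(\Omega),\qquad
 G(E_1,\dots,E_N)=\bigcup_{i=1}^N\bigl(\psi_i(E_i)\cap D_i\bigr),
\]
is equivariant and commutes with symmetric differences.

By the trace theorem, extension by zero from a Lipschitz domain is a bounded
operator on $BV$ \cite[Section~3.8]{AFP}. So is multiplication by
$\mathbf 1_{W_j}$, and hence by $1-\mathbf 1_{W_j}$. In $\Omega$, the
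indicator function of $G(E_1,\dots,E_N)$ is
$\sum_i\mathbf 1_{\psi_i(E_i)}\prod_{j<i}(1-\mathbf 1_{W_j})$, so its $BV$
norm is at most $C\sum_i\|\mathbf 1_{E_i}\|_{BV(Q)}$. Applied to symmetric
differences, this shows that $G$ is Lipschitz for the distance
\eqref{eq:distance}.

Let $\Gamma=\bigcup_i\partial W_i$. Every point of $\Omega\setminus\Gamma$
has a neighborhood contained in some $D_i$, where the glued set agrees with
$\psi_i(E_i)$. Since $\psi_i^*F\le H_i$, we obtain
\begin{equation}\label{eq:gluing}
 P_F(G(E_1,\dots,E_N);\Omega)\leq\sum_{i=1}^NP_{H_i}(E_i;Q)+C_0.
\end{equation}
Here $C_0$ is $\hau^{d-1}(\Gamma)$ times the maximum of $F$ over
$\overline\Omega$.

Fix $\eps>0$ and let $p$ be large. For each $i$, take the $p$-ladder given
by Corollary~\ref{cor:tangent} for $H_i$ and $\theta_i$. Applying
Lemma~\ref{lem:ladders}(iii) repeatedly, we get a $p$-ladder $(e_k)$ in
$\C(Q)^N$. If $(E_1,\dots,E_N)\in\spt e_k$, there are integers $k_i\geq0$
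with $\sum_ik_i=k\leq p$ such that $E_i$ or its complement lies on the
$k_i$-th chain of the $i$-th ladder. By \eqref{eq:tangent} and
\eqref{eq:weights},
\begin{align*}
 \sum_iP_{H_i}(E_i;Q)
 &\leq S^{(d-1)/d}p^{1/d}\sum_i
 \left((1+\eps)\theta_i+\frac1d\Bigl(\frac{k_i}p-\theta_i\Bigr)\right)\\
 &\leq(1+\eps)S^{(d-1)/d}p^{1/d}.
\end{align*}
By \eqref{eq:gluing}, the image of $(e_k)$ under $G$ is a $p$-ladder in
$\C(\Omega)$ on which the energy is at most
$(1+\eps)S^{(d-1)/d}p^{1/d}+C_0$. Apply Lemma~\ref{lem:ladders}(i) to the
sublevel sets containing it. Lemma~\ref{lem:sublevel} then gives
\[
 \omega_p(\Omega,F)\leq(1+\eps)S^{(d-1)/d}p^{1/d}+C_0.
\]
Divide by $p^{1/d}$ and let $p\to\infty$. Then let $\eps\downarrow0$, and
finally let $S\to I$ using Lemma~\ref{lem:freezing}.
\end{proof}

Corollary~\ref{cor:lower} and Proposition~\ref{prop:upper} show that, for
every domain and every integrand,
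\begin{equation}\label{eq:coordinates}
 \lim_{p\to\infty}p^{-1/d}\omega_p(\Omega,F)=I^{(d-1)/d}.
\end{equation}
It remains to identify $I$.

\begin{proof}[Proof of Theorem~\ref{thm:frozen}]
We proved \eqref{eq:a} in Section~\ref{sec:cube}. For $\Omega\subset\R^d$
and $F=H$, the identity chart gives $I=a(H)^{d/(d-1)}|\Omega|$, so
\eqref{eq:coordinates} is \eqref{eq:frozen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
If $L$ is a linear automorphism of $\R^d$, then
$\omega_p(Q,L^*H)=\omega_p(L(Q),H)$. Hence \eqref{eq:frozen} gives
\[
 a(L^*H)^{d/(d-1)}=|\det L|\,a(H)^{d/(d-1)}.
\]
In particular, $a(F(x,\cdot))$ is the same in all orthonormal frames of
$T_xM$. Choose such a frame at $x=\varphi_\alpha(y)$, and take
$H=F(x,\cdot)$ and $L=D\varphi_\alpha(y)$. Then
$L^*H=\varphi_\alpha^*F(y,\cdot)$, and $|\det L|\,dy$ is the Riemannian
volume element. Thus \eqref{eq:I} becomes
\[
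 I=\int_Ma(F(x,\cdot))^{d/(d-1)}\,dV_g(x),
\]
and the theorem follows from \eqref{eq:coordinates}.
\end{proof}

\end{document}
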